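\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\ist}{\mathsf{I}\Sigma^0_2}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\lrsat}{\mathsf{LRSAT}}
\newcommand{\rcol}{\mathsf{RCOLOR}_2}
\newcommand{\rbij}{\mathsf{RSAT}(\mathrm{Bijunctive})}
\newcommand{\raff}{\mathsf{RSAT}(\mathrm{Affine})}
\newcommand{\rlin}{\mathsf{RLIN}}
\newcommand{\rcyc}{\mathsf{RCYC}}
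\newcommand{\rperm}{\mathsf{RPERM}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\pos}{pos}

\title[Satisfaction problems over finite domains]{Satisfaction problems over finite domains\\ and $\Sigma^0_2$ induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey sorted the Ramsey-type Boolean satisfaction principles into at most five classes over $\rca$. We study these principles over arbitrary finite domains and show that their classification depends on the available induction. Over $\rca+\ist$ they collapse further than the algebraic theory of constraint satisfaction predicts. Every finite permutation group without a common fixed point yields a principle equivalent to $\rcol$. Ramsey-type 2-satisfiability implies the principle of every template of bounded width, and in its presence every principle is equivalent to $\rwkl$ or to a conjunction of principles about linear equations. The conservative templates, over all finite domains, fall into at most six classes. Over $\rca$ the collapse fails: the principle of a template implies that of the directed cycle of prime length $p$ exactly when the template has no cyclic polymorphism of arity~$p$.
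\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem asks for an assignment of values to variables which respects a list of constraints. The relations allowed in the constraints form the \emph{template} of the problem. Schaefer~\cite{schaefer} proved that a Boolean template gives a problem which is tractable or NP-complete, and Bulatov~\cite{bulatov} and Zhuk~\cite{zhukdich} extended this dichotomy to all finite domains.

Reverse mathematics compares the infinite versions of these problems by their logical strength, over the base system $\rca$ (see~\cite{simpson}). Flood~\cite{flood} introduced the Ramsey-type weak K\"onig's lemma $\rwkl$, which asks for an infinite part of a solution in place of a whole one. Bienvenu, Patey and Shafer~\cite{bps} studied the same weakening for graph colorings, and in particular its restriction $\rcol$ to bipartite graphs. Patey~\cite{patey} then attached such a principle to every set of Boolean relations. His definition makes sense over any finite domain.

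\begin{definition}
A \emph{template} is a finite set $S$ of relations, including equality, on a finite set~$D$. Let $C$ be a sequence of \emph{$S$-formulas}, that is, of formulas $R(x_1,\dots,x_n)$ with $R\in S$. A set $H$ of variables is \emph{homogeneous for $C$} if there is a color $c\in D$ such that each finite part of $C$ is satisfied by an assignment with value $c$ on~$H$. $\lrsat(S)$ is the statement ``If each finite part of $C$ is satisfiable, then every infinite set $L$ of variables has an infinite subset homogeneous for~$C$.''
\end{definition}

Using equality and fresh variables, one may equally well take $C$ to be a set. We write $\rbij$ and $\raff$ for the principles given by clauses of width two and by linear equations modulo~2.

\begin{theorem}[Patey~\cite{patey}]\label{thm:patey}
If $S$ is Boolean, then $\lrsat(S)$ is provable in $\rca$, or equivalent over $\rca$ to one of $\rcol$, $\raff$, $\rbij$ and $\rwkl$. The template $\{=,\neq\}$ gives $\rcol$, the template $\{=,\neq,\leq\}$ gives $\rbij$, and the template of all relations of arity at most three gives $\rwkl$.
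\end{theorem}

The natural guess for larger domains is that implications follow the algebraic reductions between templates. This predicts infinitely many new classes, since the directed cycles of prime length are pairwise incomparable under these reductions~\cite{bsv}. Set theory supports the guess. The corresponding compactness principles over $\mathsf{ZF}$ were studied in~\cite{rtw,ktv}, and Li, Shah, Snodgrass, Thornton and Zhou~\cite{lsstz} proved that those of the prime cycles are pairwise incomparable. We show that in reverse mathematics the prime cycles are incomparable over $\rca$, but become equivalent once the scheme $\ist$ of $\Sigma^0_2$ induction is added. In particular they are equivalent over $\omega$-models. This collapse leads to an extension of Theorem~\ref{thm:patey} to all finite domains.

\subsection{Definitions and notations}

A \emph{polymorphism} of $S$ is an operation on $D$ under which the relations of $S$ are invariant. It is \emph{idempotent} if $f(x,\dots,x)=x$, and \emph{cyclic} if $f(x_1,\dots,x_n)=f(x_2,\dots,x_n,x_1)$. The \emph{core} of $S$ is its smallest retract. Let $A$ be the domain of the core. We denote by $\Ab_S$ the algebra on $A$ whose operations are the idempotent polymorphisms of the core of arity at most $|A|^4$. The bound keeps the signature finite and does not affect which relations of arity at most four are invariant. A \emph{subuniverse} is an invariant subset. A \emph{section} of an algebra is a quotient of a subalgebra, and a section of $S$ is a section of~$\Ab_S$.

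\begin{definition}
An idempotent algebra, or a template, is \emph{Taylor} if it has no two-element section whose operations are all projections. An algebra is \emph{$p$-affine} if its domain can be identified with $\Zb_p^k$, $k\geq1$, so that $x-y+z$ is a term operation and the relation $x+y=z+t$ is invariant. An algebra is \emph{reversible} if it has at least two elements, a connected invariant partial order, and an automorphism reversing this order.
\end{definition}

The Taylor templates form the tractable side of the Bulatov--Zhuk dichotomy. By Barto and Kozik~\cite{bkwidth}, a template has \emph{bounded width}, meaning that local consistency checking solves its problem, iff it is Taylor and has no $p$-affine section for any~$p$. A template is \emph{conservative} if it contains all unary relations.

\begin{definition}
For a group $G$ of permutations of a finite set, $\rperm(G)$ is the principle of the template made of the relations $y=g(x)$, $g\in G$. For a prime $p$, $\rcyc_p$ is the case where $\Zb_p$ acts on itself, so $\rcyc_2$ is $\rcol$. We write $\rlin_p$ for the principle of the template on $\Zb_p$ made of equality, the relation $x+y=z+t$ and the singletons. Finally, $\rlin(S)$ is the conjunction of the $\rlin_p$ such that $S$ has a $p$-affine section.
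\end{definition}

Templates, groups and primes are standard throughout. We freely use two facts about $\rca$: an unbounded $\Sigma^0_1$ class has an infinite subset, and the infinite pigeonhole principle holds for a standard number of colors.

\subsection{Dichotomies}

We begin with the collapse.

\begin{theorem}\label{thm:collapse}
If $G$ has no common fixed point, then $\rca+\ist\vdash\rperm(G)\leftrightarrow\rcol$.
\end{theorem}

Our main theorem concerns all templates.

\begin{theorem}\label{thm:main}
If $S$ is not Taylor, then $\rca\vdash\lrsat(S)\leftrightarrow\rwkl$. If $S$ is Taylor, then $\rca+\ist$ proves both implications
\[
\rbij\wedge\rlin(S)\ \longrightarrow\ \lrsat(S)\ \longrightarrow\ \rlin(S).
\]
If moreover $S$ has no reversible section, then $\rbij$ can be replaced by $\rcol$.
\end{theorem}

Thus, over $\rca+\ist$, the Boolean principle $\rbij$ is the strongest of all principles of bounded width. For conservative templates, which include all Boolean templates with constants, the classification is finite and involves only Boolean principles.

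\begin{theorem}\label{thm:conservative}
Let $S$ be a conservative template over any finite domain. Over $\rca+\ist$, the principle $\lrsat(S)$ is provable or is equivalent to one of the following:
\begin{enumerate}
\item $\rcol$;
\item $\raff$;
\item $\rbij$;
\item $\raff\wedge\rbij$;
\item $\rwkl$.
\end{enumerate}
\end{theorem}

None of these three theorems holds with $\rca$ in place of $\rca+\ist$. This follows from an exact criterion.

\begin{theorem}\label{thm:rca}
Let $p$ be a prime. Then $\rca\vdash\lrsat(S)\to\rcyc_p$ iff $S$ has no cyclic polymorphism of arity~$p$. Moreover, a single model of $\rca+\neg\rcyc_p$ satisfies $\lrsat(S)$ for every $S$ with such a polymorphism.
\end{theorem}

An earlier equivalence which needs more induction than $\rca$ provides was found by Dorais, Hirst and Shafer~\cite{dhs}. It concerns bounded diagonally non-recursive functions, and one of its sides quantifies over a bound which may be nonstandard. Here both sides are statements about fixed finite structures, such as the cycles of lengths two and three.

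\section{Reductions between templates}

A relation is \emph{pp-definable} from $S$ if it is defined by an existentially quantified conjunction of $S$-formulas. We say that $S$ \emph{pp-constructs} $T$ if $T$ is homomorphically equivalent to a template on some power $D^k$ whose relations, read as relations on $D$, are pp-definable from~$S$. We use the following standard facts (see Barto, Opr\v{s}al and Pinsker~\cite{bop}). A template and its core expanded by all singletons pp-construct each other. A template $S$ pp-constructs every template made of invariant relations of arity at most four on a section of~$S$. The Boolean relations of arity at most three pp-construct every template.

\begin{lemma}\label{lem:pp}
If $S$ pp-constructs $T$, then $\rca\vdash\lrsat(S)\to\lrsat(T)$.
\end{lemma}
\begin{proof}
Homomorphically equivalent templates have the same instances and the same homogeneous sets, so we may assume that $T$ has domain~$D^k$. Replace each variable $x$ by variables $x^1,\dots,x^k$, and each formula by its pp-definition, with fresh variables for the quantifiers. Let $H_0=L$. For $i=1,\dots,k$, use $\lrsat(S)$ to find an infinite $H_i\subseteq H_{i-1}$ such that $\{x^i:x\in H_i\}$ is homogeneous, and then add the formulas $x^i=y^i$ for $x,y\in H_i$. This preserves finite satisfiability. In the end, each finite part of the original instance has a solution which is constant on~$H_k$. As $D^k$ is standard, one constant serves for all finite parts.
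\end{proof}

\begin{corollary}\label{cor:lower}
Let $S$ be a template.
\begin{itemize}
\item[(a)] If $S$ is not Taylor, then $\rca\vdash\lrsat(S)\leftrightarrow\rwkl$.
\item[(b)] $\rca\vdash\lrsat(S)\to\rlin(S)$.
\item[(c)] If $S$ has no cyclic polymorphism of prime arity $p$, then $\rca\vdash\lrsat(S)\to\rcyc_p$.
\end{itemize}
\end{corollary}
\begin{proof}
We apply Lemma~\ref{lem:pp}. For (a), every relation is invariant under projections, and we conclude by Theorem~\ref{thm:patey}. For (b), the set $\Zb_p^k$ with $x+y=z+t$ and the singletons of its first axis is homomorphically equivalent to the template of $\rlin_p$. For (c) we use a well-known construction. The $p$-ary polymorphisms form a pp-definable subset of $D^{D^p}$, on which the cyclic shift of the arguments has a pp-definable graph. If the shift has no fixed point, this graph is a disjoint union of $p$-cycles.
\end{proof}

Lemma~\ref{lem:pp} also gives $\rlin_p\to\rcyc_p$ and $\rbij\to\rcol$ over $\rca$.

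\section{The collapse of the prime cycles}

The implication proved in this section does not in general come from a pp-construction.

\begin{theorem}\label{thm:cycles}
Let $G$ be a group of permutations of a finite set $X$, with no common fixed point, and let $p$ be any prime. Then $\rca+\ist\vdash\rperm(G)\to\rcyc_p$.
\end{theorem}

We lift the equations modulo $p$ to the integers, and divide each connected component into many cells according to residues modulo a large power of~$p$. A homogeneous set which meets every cell of a component carries enough information to predict all later moves of that component. A homogeneous set which keeps missing cells can be thinned to a solution directly. The twists used below are modeled on the cocycles of generalized Morse sequences~\cite{keane}.

\begin{definition}
An \emph{option at level $m$} is a pair $(m',a)$ with $m'<m$ and $0\leq a<p$. Let $M_0=1$ and $M_m=M_{m-1}\cdot p^{|G|^{mp}}$. For each option $o$ at level $m$ and each $i\in\Zb/M_m$, choose $\varepsilon_m(o,i)\in G$, primitive recursively, so that every function from the options at level $m$ to $G$ is $o\mapsto\varepsilon_m(o,i)$ for some multiple $i$ of~$M_{m-1}$. There are enough such multiples.

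A \emph{pattern at level $m$} is a function $\varphi:\Zb/M_m\to X$. It \emph{admits} the option $o=(m',a)$ if there is a pattern $\varphi'$ at level $m'$, necessarily unique, such that
\begin{equation}\label{eq:admit}
\varphi'(i+a \bmod M_{m'})=\varepsilon_m(o,i)\,\varphi(i)\qquad\text{for all } i\in\Zb/M_m.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:option}
$\rca$ proves that a pattern admits at most one option.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ admits distinct options $o$ and $o'$ at level~$m$. Since $M_{m'}$ divides $M_{m-1}$ whenever $m'<m$, the points $y=\varepsilon_m(o,i)\varphi(i)$ and $y'=\varepsilon_m(o',i)\varphi(i)$ are the same for all multiples $i$ of~$M_{m-1}$. For each $g\in G$, one such $i$ has $\varepsilon_m(o,i)=1$ and $\varepsilon_m(o',i)=g$. Hence $y'=gy$ for all $g\in G$, and $y$ is a common fixed point.
\end{proof}

We can therefore define the \emph{forecast} $F(\varphi)\in\Nb$ by recursion on the level. If $\varphi$ admits no option, then $F(\varphi)=0$. If it admits $(m',a)$, with $\varphi'$ as in~\eqref{eq:admit}, then $F(\varphi)=a+F(\varphi')$.

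\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Fix a finitely satisfiable sequence $C$ of equations $y=x+a$ modulo $p$, whose variables are the natural numbers, and an infinite set~$L$. The \emph{components} at stage $s$ are those of the graph formed by the first $s$ equations. The \emph{level} of a component is its least element.

At each stage, every variable $x$ has a position $\pos(x)\in\Nb$ and a twist $\gamma_x\in G$, which are initially $0$ and the identity. Suppose that the next equation joins two components of levels $m'<m$. Let $a<p$ be such that the positions satisfy this equation modulo $p$ once $a$ is added to those in the component of level~$m$. For every $x$ in that component, we first replace $\gamma_x$ by $\varepsilon_m((m',a),\pos(x)\bmod M_m)\,\gamma_x$, and then add $a$ to $\pos(x)$. Nothing else ever changes. By finite satisfiability, the positions at stage $s$ satisfy the first $s$ equations modulo~$p$. The difference between the positions of two connected variables never changes. Since each component can be translated separately, we have:
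\begin{itemize}
\item[$(*)$] A set is homogeneous for $C$ provided that any two of its elements which become connected then have the same position modulo~$p$.
\end{itemize}

For $i\in\Zb/M_m$, the \emph{cell} $i$ of a component of level $m$ is the possibly empty set of its elements with position $i$ modulo~$M_m$. We form an instance of $\rperm(G)$ as follows. Whenever $x$ and $y$ lie in the same cell at some stage, we list the formula $\gamma_x(x)=\gamma_y(y)$, using the twists of that stage. From then on $x$ and $y$ stay in a common cell, and their twists are multiplied on the left by the same elements. So for any $b\in X$, the assignment $x\mapsto\gamma_x^{-1}(b)$ computed at stage $s$ satisfies all formulas listed by stage~$s$.

By $\rperm(G)$, let $H\subseteq L$ be infinite and homogeneous for this instance, with color~$c$. Call a component \emph{full} if $H$ meets all of its cells. A full component has a pattern $\varphi$, defined by $\varphi(i)=\gamma_x(c)$ for any $x\in H$ in cell~$i$.

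\begin{claim}
Once $x$ lies in a full component, it always does, and the number $w(x)=\pos(x)+F(\varphi)$ no longer changes, where $\varphi$ is the pattern of the current component of~$x$.
\end{claim}
\emph{Proof of claim.} Consider a merge involving the component of~$x$. If this component has the smaller level, then its cells only grow, and neither $\varphi$ nor $\pos(x)$ changes. Otherwise it is moved by some option $(m',a)$, and its cell $i$ becomes part of the new cell $i+a$. So the new component is full, and its pattern $\varphi'$ satisfies~\eqref{eq:admit}. Thus $\varphi$ admits $(m',a)$. The position increases by $a$ and the forecast decreases by~$a$. This proves the claim.

\smallskip
For $x\in H$, let $E^k_s(x)\subseteq\Zb/p^k$ be the set of residues of $\pos(y)-\pos(x)$, where $y\in H$ is connected to $x$ at stage~$s$. This set grows with~$s$. We call $x$ \emph{$k$-rich} if $E^k_s(x)=\Zb/p^k$ for some~$s$.

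\smallskip
Case 1: unboundedly many $x\in H$ eventually lie in a full component. Take an infinite set of them on which $w$ is constant modulo~$p$. Two connected elements of this set eventually lie in the same full component, so their positions are congruent modulo~$p$. We conclude by~$(*)$.

\smallskip
Case 2: Case 1 fails, and for every $k$ there are unboundedly many $k$-rich elements. Choose $x_0\in H$ above all elements of $H$ which ever lie in a full component. Given $x_j$, search for a $k$-rich $x_{j+1}>x_j$, where $p^k=M_{x_j}$. If $x_{j+1}$ became connected to some $x_i$ with $i\leq j$, its component would from then on have level at most $x_j$, and would eventually be full. So no two of the $x_j$ are ever connected, and $(*)$ applies.

\smallskip
Case 3: for some $k$, the $k$-rich elements are bounded. By $\ist$ there is a greatest $r$ such that unboundedly many $x\in H$ satisfy $|E^k_s(x)|\geq r$ for some~$s$. We have $1\leq r<p^k$. Take an infinite set of such elements, above all those for which the size ever exceeds~$r$. For each of them we can compute the final value of $E^k_s(x)$, by waiting until it has size~$r$. Since $\ist$ proves the infinite pigeonhole principle, this value is a fixed set $E$ on an infinite subset. If $x$ and $y$ in that subset become connected, then $E+\pos(y)-\pos(x)=E$. As $E$ is a nonempty proper subset of $\Zb/p^k$, the difference $\pos(y)-\pos(x)$ is divisible by~$p$. Again $(*)$ applies.
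\end{proof}

\section{Ramsey-type dichotomy theorem over finite domains}

The next theorem reduces every Taylor template to three kinds of principles. It needs no additional induction. Combined with Theorem~\ref{thm:cycles}, it will give Theorems~\ref{thm:collapse}, \ref{thm:main} and~\ref{thm:conservative}.

\begin{theorem}\label{thm:upper}
If $S$ is Taylor, then $\lrsat(S)$ follows over $\rca$ from the conjunction of
\begin{itemize}
\item[(a)] $\rlin(S)$;
\item[(b)] $\rcyc_p$, for each prime $p$ dividing the order of an automorphism of a section of $S$;
\item[(c)] $\rbij$, if $S$ has a reversible section.
\end{itemize}
\end{theorem}

We prove it after Lemma~\ref{lem:semigroup}. A relation $R\subseteq D^n$ is \emph{subdirect} if it projects onto $D$ in each coordinate. For binary relations, $RQ$ means $R$ followed by $Q$, and $B+R$ is the image of the set $B$ under~$R$.

\subsection{Reducing the domain}

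A subuniverse $B$ of $\Db$ \emph{absorbs} with a ternary term operation $t$ if $t(x,y,z)\in B$ whenever at least two of the three arguments are in~$B$.

\begin{theorem}[Zhuk~\cite{zhukstrong}]\label{thm:zhuk}
A finite idempotent Taylor algebra with at least two elements has a quotient $\Db$, with at least two elements, for which one of the following holds.
\begin{itemize}
\item[(a)] $\Db$ is $p$-affine for some prime~$p$.
\item[(b)] Some nonempty proper subuniverse absorbs with a ternary term operation~$t$.
\item[(c)] For every subdirect invariant $R\subseteq D^2$ and $d\in D$, the set $\{d\}+R$ is a singleton or~$D$. Moreover, a subdirect invariant $R\subseteq D^3$ contains every triple whose three binary projections lie in the corresponding projections of~$R$.
\end{itemize}
\end{theorem}

This is Theorem~3.3 of~\cite{zhukstrong}, where Lemma~3.4 reduces the projective case to binary absorption. Binary absorbing and central subuniverses give~(b). A nontrivial PC subuniverse gives a simple quotient whose nonempty proper PC subuniverses are the singletons, and then (c) is Theorem~3.5(2,3) of the same paper.

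\begin{lemma}\label{lem:helly}
In cases (b) and (c) of Theorem~\ref{thm:zhuk}, there is a nonempty family $\Fc$ of nonempty proper subuniverses of $\Db$ such that, for each $B\in\Fc$:
\begin{enumerate}
\item $B+R\in\Fc\cup\{D\}$ for every subdirect invariant $R\subseteq D^2$;
\item $\rca$ proves that, for all $n$, a subdirect invariant $R\subseteq D^n$ meets $B^n$ if all its projections on two coordinates meet~$B^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (b), let $\Fc$ consist of the nonempty proper subuniverses which absorb with~$t$. Then (1) follows from subdirectness. We prove (2) by induction on~$n$. For $n\geq3$ and $i=1,2,3$, the induction hypothesis gives a tuple of $R$ whose coordinates other than the $i$th are in~$B$. Apply $t$ to these three tuples.

In case (c), let $\Fc$ consist of the singletons, so that (1) holds. Let $B=\{d\}$. We prove (2) by induction on $n$, for all invariant relations whose unary projections are $D$ or~$\{d\}$. Every ternary projection of $R$ contains $(d,d,d)$: by (c) if it is subdirect, and trivially otherwise. Now fix the last coordinate to be~$d$. In the resulting relation, the unary projections are $D$ or $\{d\}$ by (c), and the binary projections contain $(d,d)$. The induction hypothesis applies.
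\end{proof}

\subsection{Semigroups of relations}

By Lemma~\ref{lem:helly}, only binary relations can prevent a reduction of the domain to a member of~$\Fc$. The following finite lemma shows that such an obstruction always contains a permutation or a bijunctive configuration. Propagating subsets along relations is a device from the theory of bounded width~\cite{bkwidth}.

\begin{lemma}\label{lem:semigroup}
Let $\Db$ be a finite idempotent algebra, and let $\Rc$ be a set of subdirect invariant binary relations, closed under composition and converse. Let $\Fc$ be a nonempty family of nonempty proper subsets of $D$ such that $B+R\in\Fc\cup\{D\}$ for all $B\in\Fc$ and $R\in\Rc$. Suppose that for each $B\in\Fc$ there is $R\in\Rc$ with $(B+R)\cap B=\emptyset$. Then one of the following holds.
\begin{itemize}
\item[(i)] There are $a\in\Rc$, a congruence $\theta$ and an automorphism $\tau\neq\mathrm{id}$ of $\Db/\theta$ such that $v/\theta=\tau(u/\theta)$ for all $(u,v)\in a$.
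\item[(ii)] $\Db$ has a reversible section, and there are $a,b\in\Rc$ and disjoint nonempty sets $U,W\subseteq D$ such that $U+a$ and $U+a^{-1}$ are contained in $W$, while $W+b$ and $W+b^{-1}$ are contained in~$U$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the digraph on $\Fc$ with an arc from $B$ to each $B+R\neq D$. It is transitive and has no sink. Choose $B$ in a terminal strong component. Then, whenever $B+R\neq D$, there is $Q\in\Rc$ with $B+RQ=B$. In particular the finite semigroup $\{R\in\Rc:B+R=B\}$ is nonempty. Let $e$ be a minimal idempotent of it, so that $e$ is its only idempotent $f$ with $f=efe$.

Take $R\in\Rc$ with $(B+R)\cap B=\emptyset$, and put $a=eRe^{-1}$. Since $B+e=B$, the set $B+a$ is also disjoint from~$B$. Take $Q\in\Rc$ with $B+aQ=B$, and put $b_0=e^{-1}Qe$. Then $B+ab_0=B$ and $ab_0=e(ab_0)e$, so $(ab_0)^k=e$ for some $k\geq1$. With $b=b_0(ab_0)^{k-1}$ we obtain
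\begin{equation}\label{eq:ab}
ab=e,\qquad a=eae^{-1},\qquad b=e^{-1}be.
\end{equation}

Call $u$ a \emph{loop} if $u\,e\,u$. The loops form a subuniverse, on which $e$ is a preorder. Let $(\Lambda,\leq)$ be the quotient by $e\cap e^{-1}$. It is a section of $\Db$ with an invariant partial order. By~\eqref{eq:ab}, the relations $a$ and $b$ are well defined on~$\Lambda$. We repeatedly use \emph{interpolation}: if $w\,e\,w'$, then $w\,e\,u\,e\,w'$ for some loop~$u$. Indeed $e=e^n$ for all $n$, and a long path repeats a vertex.

Let $u\in\Lambda$. Since $e=ae^{-1}b$, interpolation gives an element $\tau u\in\Lambda$ with $u\,a\,(\tau u)\,b\,u$. If $\tau u'\leq\tau u$, then $u\,a\,(\tau u)\,e^{-1}\,(\tau u')\,b\,u'$, so $u\leq u'$. Hence $\tau$ is injective. As $\Lambda$ is finite, $\tau$ is a bijection, and counting comparable pairs shows that $u\leq u'$ iff $\tau u'\leq\tau u$. For $u,v\in\Lambda$ we then have
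\begin{equation}\label{eq:tau}
u\,a\,v\iff v\leq\tau u,\qquad\qquad v\,b\,u\iff\tau u\leq v.
\end{equation}
The implications from right to left follow from~\eqref{eq:ab}. For the others, write $v=\tau u'$ and note that $u\,a\,v$ gives $u\leq u'$, while $v\,b\,u$ gives $u'\leq u$. By~\eqref{eq:tau}, the graph of $\tau$ is $a\cap b^{-1}$, so $\tau$ is an automorphism of the algebra~$\Lambda$. It is not the identity, because $B$ contains a loop by interpolation and is disjoint from $B+a$.

For $u\in\Lambda$, let $u^\uparrow=\{w\in D:u\,e\,w\}$ and $u^\downarrow=\{w\in D:w\,e\,u\}$. We claim that
\begin{equation}\label{eq:flow}
u^\uparrow+a^{\pm1}\subseteq(\tau^{\pm1}u)^\downarrow,\qquad\qquad
u^\downarrow+b^{\pm1}\subseteq(\tau^{\mp1}u)^\uparrow.
\end{equation}
If $w\in u^\uparrow+a$, then $u\,(ae^{-1})\,w$ by~\eqref{eq:ab}. Interpolation gives a loop $v$ with $u\,a\,v$ and $w\,e\,v$, and $v\leq\tau u$ by~\eqref{eq:tau}. So $w\in(\tau u)^\downarrow$. The other three inclusions are proved in the same way, using $a^{-1}=ea^{-1}e^{-1}$ and $b^{\pm1}=e^{-1}b^{\pm1}e$.

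Suppose that $\tau$ maps to itself some connected component $K$ of $\Lambda$ with at least two elements. As a block of a congruence of an idempotent algebra, $K$ is a subuniverse. So it is a reversible section. Let $U$ be the union of the $u^\uparrow$ for $u$ maximal in $K$, and $W$ the union of the $u^\downarrow$ for $u$ minimal in~$K$. These sets are disjoint, since no maximal element of $K$ lies below a minimal one. Now (ii) follows from~\eqref{eq:flow}.

Otherwise $\tau$ moves some component of~$\Lambda$. Let $\theta$ be the equivalence relation generated by~$e$. It is the transitive closure of $ee^{-1}$, hence a congruence. Each $w\in D$ has loops below and above it, all in one component of $\Lambda$, so the blocks of $\theta$ correspond to the components. By~\eqref{eq:flow}, the relation $a$ induces on the blocks the permutation given by~$\tau$. This permutation is an automorphism because $a$ is invariant, and (i) holds.
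\end{proof}

\subsection{Taylor templates}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An \emph{$\Ab$-tree} is an infinite tree $T\subseteq A^{<\Nb}$ each of whose levels $T_s\subseteq A^s$ is invariant. For $B\subseteq A$, a set $H$ is \emph{$B$-homogeneous} if each level $T_s$ contains a string $\sigma$ with $\sigma(x)\in B$ for all $x\in H$ below~$s$. We can \emph{restrict} $T$ to an infinite set $\{l_0<l_1<\cdots\}$ by taking as $n$th level the projection of $T_{l_n}$ on $l_0,\dots,l_{n-1}$. The result is again an $\Ab$-tree, and its $B$-homogeneous sets give $B$-homogeneous sets for~$T$.

We may assume that $S$ is a core. Given an instance, let $T_s$ consist of the restrictions to the first $s$ variables of the solutions to the first $s$ formulas, and restrict this $\Ab_S$-tree to~$L$. It is therefore enough to prove that, for each subalgebra $\Ab$ of $\Ab_S$, every $\Ab$-tree has an infinite $\{c\}$-homogeneous set for some~$c$. We argue by external induction on~$|A|$, and assume $|A|\geq2$. It suffices to find an infinite $B$-homogeneous set $H$ for some proper subuniverse~$B$. Indeed, we can then keep the strings with values in $B$ on $H$, restrict to $H$, and use the induction hypothesis.

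Let $\Db$ be the quotient of $\Ab$ given by Theorem~\ref{thm:zhuk}. Proper subuniverses of $\Db$ lift to proper subuniverses of $\Ab$, so we may replace the tree by its image, a $\Db$-tree~$T$.

If $\Db$ is $p$-affine, with $D=\Zb_p^k$, then the levels of $T$ are affine spaces over $\Zb_p$, and together they define an instance of~$\rlin_p$. We apply $\rlin_p$ to each of the $k$ coordinates in turn, as in Lemma~\ref{lem:pp}, and obtain an infinite $\{d\}$-homogeneous set.

Otherwise let $\Fc$ be given by Lemma~\ref{lem:helly}. Suppose that for unboundedly many $x$, some level projects at $x$ onto a proper subuniverse. Then one proper subuniverse $B$ arises for all $x$ in an infinite set, and this set is $B$-homogeneous. So we may assume, after restricting to a final segment, that every level is subdirect.

For $x\neq y$ and a subdirect invariant $R\subseteq D^2$, write $x\to_R y$ if there is $s>x,y$ such that $(\sigma(x),\sigma(y))\in R$ for all $\sigma\in T_s$. This is a $\Sigma^0_1$ condition. Say that $R$ \emph{occurs} in a set if the set contains such a pair. There are standardly many relations~$R$. By shrinking at most once for each, we find an infinite set $Y$ such that every $R$ which occurs in $Y$ occurs in every infinite subset of~$Y$. Let $\Rc$ be the set of these relations.

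The set $\Rc$ is closed under converse. It is also closed under composition. Given $R,Q\in\Rc$, find infinitely many disjoint pairs $y_i\to_Q z_i$ in $Y$, with $y_0<y_1<\cdots$. Then $y_i\to_R y_j$ for some $i\neq j$, and so $y_i\to_{RQ}z_j$.

\begin{claim}
Some $B\in\Fc$ meets $B+R$ for every $R\in\Rc$.
\end{claim}
\emph{Proof of claim.} If not, Lemma~\ref{lem:semigroup} applies.

In case (i), let $p$ be a prime dividing the order of~$\tau$. List the equation $y=x+1$ modulo $p$ whenever $x\to_a y$. Finitely many such pairs are witnessed by a single level~$T_s$. Suppose that they form a closed walk at $x$ with $k$ more forward than backward steps. Then $\tau^k$ fixes $\sigma(x)/\theta$ for all $\sigma\in T_s$. By subdirectness $\tau^k$ is the identity, so $p$ divides~$k$. Hence the equations are finitely satisfiable. By $\rcyc_p$, there is an infinite subset of $Y$ in which $a$ does not occur, a contradiction.

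In case (ii), list the clause $\neg x\vee\neg y$ whenever $x\to_a y$, and the clause $x\vee y$ whenever $x\to_b y$. Consider finitely many of these clauses, witnessed by~$T_s$. Read the literal $x$ as $\sigma(x)\in U$, and the literal $\neg x$ as $\sigma(x)\in W$. Both implications between literals associated with each clause then hold for all $\sigma\in T_s$. Since some $\sigma\in T_s$ has $\sigma(x)\in U$, no chain of these implications leads from $x$ to~$\neg x$. By the usual criterion for 2-satisfiability~\cite{apt}, the clauses are satisfiable. So $\rbij$ gives an infinite homogeneous subset of~$Y$. If its color is true then $a$ does not occur in it, and if its color is false then $b$ does not. This contradiction proves the claim.

\smallskip
Fix $B$ as in the claim. For distinct $x,y\in Y$ below $s$, the projection of $T_s$ on $(x,y)$ occurs in $Y$, so it belongs to $\Rc$ and meets~$B^2$. By Lemma~\ref{lem:helly}, the set $Y$ is $B$-homogeneous.
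\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cycles}, $\rcol$ implies every $\rcyc_p$ over $\rca+\ist$. Now apply Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower}.
\end{proof}

A \emph{Mal'tsev} operation satisfies $m(x,x,y)=m(y,x,x)=y$. If it preserves a partial order and $u\leq v$, then $v=m(u,u,v)\leq m(u,v,v)=u$. So a template with a Mal'tsev polymorphism is Taylor and has no reversible section.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
The implication $\rperm(G)\to\rcol$ is Theorem~\ref{thm:cycles} for $p=2$. For the converse, let $m(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. This Mal'tsev operation commutes with all permutations, and so does the majority operation $m(x,m(x,y,z),z)$. No majority operation preserves $x+y=z+t$ on a nontrivial group. Hence the template is Taylor and has neither a reversible nor an affine section. We conclude by Theorem~\ref{thm:main}.
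\end{proof}

\begin{corollary}
The following hold over $\rca+\ist$.
\begin{itemize}
\item[(a)] If $S$ has a Mal'tsev polymorphism and does not have bounded width, then $\lrsat(S)$ is equivalent to $\rlin(S)$.
\item[(b)] If $S$ consists of equality and a digraph without sources or sinks, then $\lrsat(S)$ is provable, or equivalent to $\rcol$, or equivalent to $\rwkl$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), the conjunction $\rlin(S)$ is nonempty, and $\rlin_p\to\rcyc_p\to\rcol$. For (b), Barto, Kozik and Niven~\cite{bkn} proved that if such a digraph is Taylor, then its core is a disjoint union of directed cycles. This core is a single loop or the graph of a permutation without fixed points.
\end{proof}

\subsection{Conservative templates}

If $S$ is conservative, then every subset of every section of $S$ is a subuniverse. In this situation Theorem~\ref{thm:upper} has a converse. A subdirect binary relation is \emph{linked} if it is connected as a bipartite graph. We use the following case of the loop lemma of~\cite{bkn} (see also~\cite{bkcyclic}): a linked invariant relation on a finite idempotent Taylor algebra contains a pair $(u,u)$.

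\begin{lemma}\label{lem:reversible}
If a conservative Taylor template has a reversible section, then it has a two-element section on which $\leq$ and $\neq$ are invariant.
\end{lemma}
\begin{proof}
Let $\tau$ reverse the order of a reversible section. Replacing $\tau$ by an odd power, we may assume that its order is a power of two. Keeping only the minimal and maximal elements, which still form a connected poset, we may assume that $\tau$ has no fixed point. The relation $x\leq\tau y$ is linked, so $x<\tau x$ for some~$x$. The orbit $O$ of $x$ is then connected, and has size $2^k$ with $k\geq1$. If $k=1$, then $O$ is the required section.

If $k\geq2$, then $\sigma=\tau^{2^{k-1}}$ is an order-preserving involution of $O$ without fixed points. On the minimal elements of $O$, the relation ``$u$ and $\sigma u'$ have a common upper bound in $O$'' is invariant and linked. So there are a minimal $u$ and a maximal $w$ with $u,\sigma u<w$, and hence also $u,\sigma u<\sigma w$.

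Suppose that a binary term operation $f$ is commutative on $\{u,w\}$. As $f$ commutes with $\sigma$, it is a projection on each of $\{u,\sigma u\}$ and $\{w,\sigma w\}$. If $f(u,w)=w$, we may assume by exchanging the arguments that $f$ is the first projection on $\{w,\sigma w\}$. Then $w=f(u,w)\leq f(\sigma w,w)=\sigma w$, which is impossible. If $f(u,w)=u$, we may assume that $f$ is the first projection on $\{u,\sigma u\}$. Then $\sigma u=f(\sigma u,u)\leq f(w,u)=u$, which is also impossible.

So no binary term operation is commutative on $\{u,w\}$. An operation on $\{u,w\}$ which does not preserve $\neq$ yields a commutative one by identifying variables. Hence $\{u,w\}$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conservative}]
By Corollary~\ref{cor:lower} we may assume that $S$ is Taylor. We check that $\lrsat(S)$ implies over $\rca$ each principle listed in Theorem~\ref{thm:upper}. For (a), this is Corollary~\ref{cor:lower}. For (b), some power of the automorphism has an orbit of size $p$, and this orbit is a section carrying an invariant directed $p$-cycle. For (c), we use Lemma~\ref{lem:reversible}. So $\lrsat(S)$ is equivalent to the conjunction of these principles.

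A two-element subset of $\Zb_p^k$ is closed under $x-y+z$ only if $p=2$. Hence $\rlin(S)$ is empty or is $\rlin_2$, which is $\raff$. By Theorem~\ref{thm:collapse}, each $\rcyc_p$ is equivalent to $\rcol$ over $\rca+\ist$. Since $\raff$ and $\rbij$ both imply $\rcol$, the conjunction is empty or is equivalent to one of (1)--(4).
\end{proof}

\section{The strength of satisfiability without $\Sigma^0_2$ induction}

We used $\ist$ only once, in Case~3 of Theorem~\ref{thm:cycles}. We now prove Theorem~\ref{thm:rca}, which shows that this use cannot be avoided. We first establish three combinatorial lemmas in ordinary mathematics, and then apply them inside a nonstandard model. Fix a prime~$p$.

\subsection{Records}

Let $[n]=\{1,\dots,n\}$, and let $[n]^*$ be the set of words over it, with empty word~$\epsilon$. A \emph{record} of a word is a letter strictly greater than all letters before it. We write $\rec(w)$ for the set of records of~$w$.

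\begin{definition}
Let $E_1<\dots<E_k$ be nonempty subsets of~$[n]$. An \emph{embedding} with \emph{supports} $E_1,\dots,E_k$ is a map $e:[k]^*\to[n]^*$ such that, for all $w$ and $\ell$, the word $e(w\ell)$ is $e(w)$ followed by a \emph{block} $y$ with $\rec(y)=E_\ell$. The block may depend on $w$, and $e(\epsilon)$ is arbitrary. We define $e_u(z)$ by $e(uz)=e(u)e_u(z)$.
\end{definition}

The set $\rec(e_u(z))$ is the union of the $E_\ell$ for $\ell\in\rec(z)$. It follows that a composition of embeddings is an embedding. Blocks for different letters begin differently, so $e(u)$ is a prefix of $e(w)$ only if $u$ is a prefix of~$w$.

The proof of the next lemma is the Galvin--Glazer argument with a chain of idempotent ultrafilters, in the manner of Gowers~\cite{gowers} and Solecki~\cite{solecki}.

\begin{lemma}\label{lem:canonical}
Let $\chi:[n]^*\times[n]^*\to D$, with $D$ finite. There are an embedding $e:[n]^*\to[n]^*$ with supports $\{1\},\dots,\{n\}$ and a function $F$ such that $\chi(e(u),e_u(z))=F(\rec(z))$ for all $u$ and~$z$.
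\end{lemma}
\begin{proof}
Add a letter $\star$, and regard $\chi$ as a coloring of the words $u\star z$. The ultrafilters on words form a compact right topological semigroup, in which $Z\in\Uc\Vc$ iff $\{u:\{v:uv\in Z\}\in\Vc\}\in\Uc$. Every nonempty closed subsemigroup contains an idempotent (see~\cite{hs}). We identify words with principal ultrafilters, and write $\chi(\Vc)$ for the color of $\Vc$-almost all words.

Let $K_\ell$ be the closed subsemigroup of ultrafilters concentrated on the words $y\in[n]^*$ with $\rec(y)=\{\ell\}$. Choose an idempotent $\Uc_1\in K_1$. For $\ell>1$, choose an idempotent $\Uc_\ell$ in $K_\ell\,\Uc_{\ell-1}$, which is a closed left ideal of~$K_\ell$. Then $\Uc_\ell\Uc_j=\Uc_\ell$ for all $j\leq\ell$. For a word $z=\ell_1\cdots\ell_r$, the product $\Uc_z=\Uc_{\ell_1}\cdots\Uc_{\ell_r}$ therefore depends only on $\rec(z)$. Put $F(\rec(z))=\chi(\Uc_n\star\Uc_z)$.

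We define $e(w)$ by recursion, so that for all words $v,z$ and all factorizations $w=uu'$,
\begin{align}
\chi(e(w)\,\Uc_v\star\Uc_z)&=F(\rec(z)),\label{eq:future}\\
\chi(e(u)\star e_u(u')\,\Uc_z)&=F(\rec(u'z)).\label{eq:past}
\end{align}
For each $w$ these are finitely many conditions. When $u'$ is empty, \eqref{eq:past} is a case of~\eqref{eq:future}. Since $\Uc_n\Uc_v=\Uc_n$, we can take $\Uc_n$-almost any word as $e(\epsilon)$. Suppose that the conditions hold for~$w$. Applying~\eqref{eq:future} to $\ell v$ and~\eqref{eq:past} to $\ell z$, we see that $\Uc_\ell$-almost every block makes them hold for~$w\ell$. The lemma is~\eqref{eq:past} with $z$ empty.
\end{proof}

In the next two lemmas, $S$ is a template on $D$ with a cyclic polymorphism of arity~$p$. If $f$ and $g$ are cyclic, of arities $m$ and $n$, then so is
\[
f\bigl(g(x_0,x_m,\dots,x_{(n-1)m}),\ \dots,\ g(x_{m-1},x_{2m-1},\dots,x_{nm-1})\bigr).
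\]
So $S$ has a cyclic polymorphism of each arity $p^r$, where we take the identity for $r=0$.

\begin{lemma}\label{lem:average}
For each $k$ there is $N$ with the following property. For every $f:\{0,\dots,N\}\to D$, there are positive integers $d_1,\dots,d_k$ prime to $p$, a number $J\leq N-\sum_\ell d_\ell$, and a polymorphism $t$, such that $t(f(i),\dots,f(i+J))$ has the same value for all sums $i=\sum_{\ell\in I}d_\ell$ with $I\subseteq[k]$.
\end{lemma}
\begin{proof}
For $k=0$ take $N=0$. Suppose that $N$ works for $k$, let $K=|D|^{N+1}$, and let $f$ be defined up to $N+K$. Two of the tuples $(f(j),\dots,f(j+N))$ with $j\leq K$ coincide. Write their starting points as $j$ and $j+p^rd$, where $d>0$ is prime to~$p$. Take a cyclic polymorphism $g$ of arity $p^r$, and for $i\leq N+d$ put
\[
f'(i)=g\bigl(f(i+j),f(i+j+d),\dots,f(i+j+(p^r-1)d)\bigr).
\]
Then $f'(i+d)=f'(i)$ for $i\leq N$. Let $d_1,\dots,d_k,J,t$ be given by the induction hypothesis for~$f'$, and let $d_{k+1}=d$. The value $t(f'(i),\dots,f'(i+J))$ is the same for all subset sums $i$ of $d_1,\dots,d_{k+1}$. It is a fixed polymorphism applied to $f(i),\dots,f(i+J')$, where $J'=J+j+(p^r-1)d$. Finally $J'+\sum_{\ell\leq k+1}d_\ell\leq N+j+p^rd\leq N+K$.
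\end{proof}

\begin{lemma}\label{lem:solution}
For each $k$, the following holds for all large enough~$n$. Let $\mu:[n]\to\Zb_p$, and let $q_w:\Nb\to D$ be given for each $w\in[n]^*$. Then there are $c\in D$ and an embedding $h:[k]^*\to[n]^*$ such that:
\begin{enumerate}
\item the supports of $h$ have sizes prime to $p$, and $\mu$ is constant on their union;
\item for each $w\in[k]^*$ there are extensions $w_0,\dots,w_J$ of $h(w)$ and a polymorphism $t$ such that $t(q_{w_0},\dots,q_{w_J})$ takes the value $c$ at $|h(u)|$ for every prefix $u$ of~$w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:canonical} to $\chi(u,z)=q_{uz}(|u|)$, obtaining $e$ and~$F$. Let $N$ be given by Lemma~\ref{lem:average}. If $n$ is large enough, the finite Ramsey theorem gives a set $Z\subseteq[n]$ of size $N$ on which $\mu$ is constant, and a function $f$ such that $F(Y)=f(|Y|)$ for all $Y\subseteq Z$. Take $d_1,\dots,d_k,J,t$ for this $f$, and let $c$ be the common value.

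Choose subsets $E_1<\dots<E_k<E$ of $Z$, of sizes $d_1,\dots,d_k,J$. Let $g$ be the substitution which replaces each letter $\ell$ by the increasing enumeration of $E_\ell$, and let $h=e\circ g$. Then (1) holds. For $j\leq J$, let $y_j$ list the first $j$ elements of $E$ in increasing order, and put $w_j=e(g(w)y_j)$. If $w=uz$, then
\[
q_{w_j}(|h(u)|)=F(\rec(g(z)y_j))=f\Bigl(j+\sum_{\ell\in\rec(z)}d_\ell\Bigr),
\]
and (2) follows.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:rca}]
By Corollary~\ref{cor:lower}(c), it remains to build the model. Let $\Mc$ be a countable structure elementarily equivalent to $(\omega,\mathcal{P}(\omega))$, whose first-order part $M$ is nonstandard. Lemma~\ref{lem:solution} is a statement of second-order arithmetic, so it holds in~$\Mc$. Fix a nonstandard $K\in M$. From now on, words and embeddings are those of~$\Mc$.

A \emph{condition} is an embedding $e:[n]^*\to[K]^*$ in $\Mc$, where $n$ is nonstandard and all supports have size prime to~$p$. The \emph{extensions} of $e$ are the conditions $e\circ h$, where $h$ is an embedding. For example, the \emph{cone at $u$}, which is $w\mapsto e(uw)$, extends~$e$. We build a sequence of successive extensions $(e_i)_{i<\omega}$ meeting countably many requirements. By passing to cones, we make the lengths of the words $e_i(\epsilon)$ cofinal in~$M$. Their union is then a function $\Gamma:M\to[K]$ whose initial segments are coded in~$M$. For each condition $e$ in the sequence, the words $u$ with $e(u)\prec\Gamma$ form a chain of unbounded length.

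Let $\Mc[\Gamma]$ have first-order part $M$, and as sets those which are $\Delta^0_1$-definable from $\Gamma$ and parameters in~$\Mc$. A $\Sigma^0_1$ class with these parameters has the form $W^\Gamma=\bigcup_{\sigma\prec\Gamma}W^\sigma$, where $\sigma\mapsto W^\sigma$ is a monotone map in $\Mc$ from words to finite sets. There are countably many such maps.

\smallskip
\emph{Induction.} Given $e$, $W$ and $b\in M$, choose in $\Mc$ a word $u$ which maximizes the size of $W^{e(u)}\cap[0,b]$. Passing to the cone at $u$ ensures that $W^\Gamma\cap[0,b]=W^{e(u)}\cap[0,b]$, a set coded in~$M$. These requirements give $\Sigma^0_1$ induction relative to $\Gamma$ and the sets of~$\Mc$. Hence $\Mc[\Gamma]\models\rca$ (see~\cite[Section IX.1]{simpson}).

\smallskip
\emph{Failure of $\rcyc_p$.} For $x\leq t$, let $\rho(x,t)$ be the number of records of $\Gamma(x)\cdots\Gamma(t)$. Whenever $x<y\leq t$ and $\Gamma(t)$ is greater than each of $\Gamma(x),\dots,\Gamma(t-1)$, list the following equation between the variables $x$ and $y$:
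\[
y=x+\rho(y,t)-\rho(x,t)\pmod p.
\]
In this situation $\rho(y,s)-\rho(x,s)$ is the same for all $s\geq t$. So each finite part of the instance is satisfied by $x\mapsto\rho(x,s)$ for large~$s$.

Given $W$ and a condition $e$ with supports $E_1,\dots,E_n$, we ensure that $W^\Gamma$ is not an infinite homogeneous set. Suppose first that for some $u\in[n]^*$, no set $W^{e(uv)}$ with $v\in[n-2]^*$ has an element $\geq|e(u)|$. Then the extension $v\mapsto e(uv)$, with domain $[n-2]^*$, makes $W^\Gamma$ bounded.

Otherwise, let $m=n-1$. Using first $u=\epsilon$ and then $u=vm$, and lengthening the words as needed, we find $v,v'\in[n-2]^*$ and $x,y\in W^{e(vmv')}$ such that
\[
|e(\epsilon)|\leq x<|e(v)|\qquad\text{and}\qquad|e(vm)|\leq y<|e(vmv')|.
\]
Compare the words $e(vmv'n)$ and $e(vmv'mn)$. In both, the first letter of the last block causes an equation between $x$ and $y$ to be listed. The extra block in the second word adds no record to the suffix starting at $x$, which already contains a block for~$m$. It adds exactly $|E_m|$ records to the suffix starting at~$y$. As $|E_m|$ is prime to $p$, one of the two equations has a nonzero constant term. We pass to the corresponding cone. These requirements ensure that $\Mc[\Gamma]\models\neg\rcyc_p$.

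\smallskip
\emph{Solutions for $S$.} Let $S$ be a template with a cyclic polymorphism of arity~$p$. By renaming variables and adding equalities, it suffices to consider instances in which $L$ is a fixed list of variables $(v_i)_{i\in M}$. Let $e:[n]^*\to[K]^*$ be a condition with supports $E_1,\dots,E_n$, and let $W$ enumerate $S$-formulas. If some $W^{e(w)}$ is unsatisfiable, we pass to the cone at $w$, and $W^\Gamma$ is not an instance.

Otherwise choose in $\Mc$, for each $w$, an assignment $q_w$ satisfying $W^{e(w)}$. We apply Lemma~\ref{lem:solution} to the functions $i\mapsto q_w(v_i)$ and to $\mu(\ell)=|E_\ell|\bmod p$. The number $n$ is large enough for every standard $k$, hence by overspill for some nonstandard~$k$. Let $h$ and $c$ be the result. By (1), each support of $e\circ h$ has size prime to $p$, so $e\circ h$ is a condition. We pass to it, and put
\[
H=\{v_{|h(u)|}: e(h(u))\prec\Gamma\}.
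\]
This set belongs to $\Mc[\Gamma]$ and is unbounded. Consider a finite part of $W^\Gamma$. It is contained in $W^{e(h(w))}$ for some $w$ with $e(h(w))\prec\Gamma$, and we may take $w$ so long that the variables of $H$ occurring in this part come from prefixes of~$w$. Take $w_0,\dots,w_J$ and $t$ as in~(2). Each $q_{w_j}$ satisfies $W^{e(h(w))}$ by monotonicity, and hence so does $t(q_{w_0},\dots,q_{w_J})$. This assignment gives the value $c$ to the relevant variables of~$H$. So $H$ is homogeneous, and these requirements ensure that $\Mc[\Gamma]\models\lrsat(S)$.
\end{proof}

\begin{corollary}
The following hold over $\rca$.
\begin{itemize}
\item[(a)] The principles $\rlin_q$ for $q\neq p$ do not together imply $\rcyc_p$. So the $\rcyc_p$ are pairwise incomparable, and so are the~$\rlin_p$.
\item[(b)] $\raff\wedge\rbij$ does not imply $\rcyc_3$, and so does not imply $\rwkl$.
\item[(c)] Conservative templates yield infinitely many pairwise incomparable principles.
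\end{itemize}
\end{corollary}
\begin{proof}
For (a), use the cyclic polymorphism $p^{-1}(x_1+\dots+x_p)$ of~$\Zb_q$. For (b), use $x+y+z$ and the majority operation. For (c), take the directed $q$-cycle with all unary relations. If $p\neq q$, it has a cyclic polymorphism of arity~$p$. Indeed, $\Zb_p\times\Zb_q$ acts on $\Zb_q^p$ by rotation and translation, and every stabilizer lies in~$\Zb_p$. We can therefore send one tuple of each orbit to its first coordinate, and extend this map so that it ignores rotations and commutes with translations.
\end{proof}

\section{Conclusions and questions}

The algebraic distinction between the prime cycles is visible over $\rca$ and invisible over $\omega$-models. Once $\ist$ removes it, every Taylor template is handled by 2-satisfiability and linear equations.

\subsection{Summary of principles considered}

\begin{center}
\begin{tabular}{lll}
\hline
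 & over $\rca$ & over $\rca+\ist$\\
\hline
cycles of prime length & pairwise incomparable & all equivalent to $\rcol$\\
conservative templates & infinitely many classes & at most six classes\\
bounded width & not all implied by 2-SAT & all implied by 2-SAT\\
\hline
\end{tabular}
\end{center}

\smallskip
Here 2-SAT stands for $\rbij$. We have not shown that the six classes of Theorem~\ref{thm:conservative} are pairwise distinct over $\rca+\ist$. For an arbitrary Taylor template, Theorem~\ref{thm:main} determines the principle only in the presence of $\rbij$.

\subsection{Open questions}

\begin{question}
Are $\rlin_2$ and $\rlin_3$ equivalent over $\rca+\ist$?
\end{question}

If all the $\rlin_p$ were equivalent, then by Theorem~\ref{thm:main} at most three classes would remain over $\rca+\ist+\rbij$.

\begin{question}
Do the templates of bounded width fall into finitely many classes over $\rca+\ist$?
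\end{question}

\begin{question}
Does $\rcol$ imply $\rcyc_3$ over $\rca+\mathsf{B}\Sigma^0_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{apt} B.~Aspvall, M.~F. Plass, and R.~E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. \emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem{bkcyclic} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Logical Methods in Computer Science}, 8(1), 2012.

\bibitem{bkwidth} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{Journal of the ACM}, 61(1), 2014.

\bibitem{bkn} L.~Barto, M.~Kozik, and T.~Niven. The CSP dichotomy holds for digraphs with no sources and no sinks. \emph{SIAM Journal on Computing}, 38(5):1782--1802, 2009.

\bibitem{bop} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel Journal of Mathematics}, 223:363--398, 2018.

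\bibitem{bps} L.~Bienvenu, L.~Patey, and P.~Shafer. On the logical strengths of partial solutions to mathematical problems. \emph{Transactions of the London Mathematical Society}, 4(1):30--71, 2017.

\bibitem{bsv} M.~Bodirsky, F.~Starke, and A.~Vucaj. Smooth digraphs modulo primitive positive constructability and cyclic loop conditions. arXiv:1906.05699.

\bibitem{bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS 2017}, pages 319--330.

\bibitem{dhs} F.~G. Dorais, J.~L. Hirst, and P.~Shafer. Comparing the strength of diagonally non-recursive functions in the absence of $\Sigma^0_2$ induction. arXiv:1401.3823.

\bibitem{flood} S.~Flood. Reverse mathematics and a Ramsey-type K\"onig's lemma. \emph{Journal of Symbolic Logic}, 77(4):1272--1280, 2012.

\bibitem{gowers} W.~T. Gowers. Lipschitz functions on classical spaces. \emph{European Journal of Combinatorics}, 13(3):141--151, 1992.

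\bibitem{hs} N.~Hindman and D.~Strauss. \emph{Algebra in the Stone--\v{C}ech compactification}. De Gruyter, second edition, 2012.

\bibitem{ktv} T.~K\'atay, L.~M. T\'oth, and Z.~Vidny\'anszky. The CSP dichotomy, the axiom of choice, and cyclic polymorphisms. arXiv:2310.00514.

\bibitem{keane} M.~Keane. Generalized Morse sequences. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 10:335--353, 1968.

\bibitem{lsstz} A.~Li, I.~Shah, M.~Snodgrass, R.~Thornton, and R.~Zhou. Compactness principles for CSPs and the axiom of choice. arXiv:2609.33873.

\bibitem{patey} L.~Patey. The complexity of satisfaction problems in reverse mathematics. arXiv:1411.1592.

\bibitem{rtw} D.~Rorabaugh, C.~Tardif, and D.~Wehlau. Logical compactness and constraint satisfaction problems. arXiv:1609.05221.

\bibitem{schaefer} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC 1978}, pages 216--226.

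\bibitem{simpson} S.~G. Simpson. \emph{Subsystems of second order arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{solecki} S.~Solecki. Monoid actions and ultrafilter methods in Ramsey theory. arXiv:1611.06600.

\bibitem{zhukdich} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM}, 67(5), 2020.

\bibitem{zhukstrong} D.~Zhuk. Strong subalgebras and the constraint satisfaction problem. arXiv:2005.00593.

\end{thebibliography}

\end{document}
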